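# The voltage-conductance kinetic system with slow synapses: global convergence, bistability and the firing-rate limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The voltage-conductance kinetic equation describes an excitatory network of integrate-and-fire neurons. It is nonlinear because the firing rate feeds back into the drift and the noise of the conductance. We determine its long time behavior for slow synapses, at arbitrary coupling strength and for arbitrary initial densities with finite first moment. Except for one pair of values of the coupling and the input, every solution either converges to a steady state or has mean conductance tending to infinity. The steady states and their stability are those of an explicit scalar firing-rate equation. In particular, the network is bistable in an explicit range of parameters. The proof combines a coupling that desynchronizes the voltages, a regularity estimate for linear steady states, and a modulation argument.

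**Mathematics Subject Classification:** 35B40, 35Q84, 35Q92, 60J60, 92B20

## 1 Introduction

We study the nonlinear voltage-conductance equation of Cai, Tao, Shelley and McLaughlin [4, 5]. Its unknown $p(t,v,g)$ is the probability density of neurons with voltage $v\in(0,1)$ and conductance $g>0$. Let $\sigma$ be the synaptic time constant, put $\varepsilon=1/\sigma$, and measure time in units of $\sigma$. The equation reads
$$\partial_tp+\varepsilon^{-1}\partial_v(Jp)=\partial_g\big((g-b(t))p\big)+a(t)\partial_{gg}p,\qquad J(v,g)=-g_Lv+g(V_E-v).\tag{1.1}$$
Here $g_L>0$ is the leak conductance and $V_E>1$ is the excitatory reversal potential. The neurons interact through the firing rate $N$:
$$N(t)=\int_0^\infty (Jp)(t,1,g)\,dg,\qquad b=g_0+SN,\qquad a=\eta(1+\kappa N).\tag{1.2}$$
The external input is $g_0>0$, the coupling strength is $S>0$, and $\eta>0$, $\kappa\ge0$ describe the noise. A neuron can fire only when $g\ge g_F:=g_L/(V_E-1)$, and it then restarts from $v=0$. The boundary conditions are
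$$\begin{gathered}(Jp)|_{v=0}=(Jp)|_{v=1}\ \text{ for }g>g_F,\qquad p|_{v=0}=p|_{v=1}=0\ \text{ for }g\le g_F,\\ (g-b)p+a\partial_gp=0\ \text{ at }g=0.\end{gathered}\tag{1.3}$$

In the notation of [19], $g_0=f_E\nu$, $\eta=f_E^2\nu/(2\sigma)$ and $\kappa=S^2/(N_Ef_E^2\nu)$. Thus, when $\sigma\to\infty$ and the other biological parameters are fixed, $\eta$ is proportional to $\varepsilon$. We treat the wider regime
$$\varepsilon+\varepsilon^2/\eta+\eta|\log\varepsilon|\to0,\qquad g_L,\ V_E,\ g_0,\ S,\ \kappa\ \text{ fixed}.\tag{1.4}$$
A statement holds *for slow synapses* if it holds whenever the sum in (1.4) is below a constant depending only on the five fixed parameters. This constant never depends on the solution.

The analysis of (1.1) began with Perthame and Salort [19]. They obtained a priori bounds and criteria for the existence of steady states, and they singled out convergence in the nonlinear problem as difficult even for weak coupling. For constant $a$ and $b$, convergence was proved in [9]. Dou, Kong, Xu and Zhou [8] showed that it is exponential, and they asked whether their probabilistic formulation could clarify the nonlinear dynamics. Fonte Sánchez and Mischler [11] constructed solutions for weak coupling and gave a constructive rate for the equation with frozen firing rate. With Salort [12], they then proved existence for every coupling. A classification of the nonlinear dynamics is known for a simplified model without leak [6]. See [7] for a survey.

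Simulations and formal asymptotics show richer behavior, including bistability and oscillations [3, 5, 16]. For slow synapses, the classical prediction [4, 10] is that the mean conductance follows the *firing-rate equation*
$$m'=F(m):=-m+g_0+Sf(m).\tag{1.5}$$
Here $f$ is the rate of a neuron with constant conductance. It vanishes on $[0,g_F]$, and
$$f(g)=\frac{g+g_L}{\ell+\log\frac{g}{g-g_F}}\quad\text{for }g>g_F,\qquad \ell:=\log\frac{V_E}{V_E-1}.$$

This prediction assumes that the neurons fire asynchronously, which need not be a stable state [1]. Averaging cannot justify the assumption. A synchronized population has a violently oscillating $N$, and yet its mean conductance nearly solves (1.5). Moreover, $N$ is a boundary flux that is a priori only integrable in time, and it multiplies the highest derivative in (1.1).

Our goal is to prove the prediction, including exact convergence as $t\to\infty$. Write
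$$\|\mu\|=\int(1+g)\,d|\mu|,\qquad m(t)=\int g\,p(t),\qquad g_c=g_F/\ell-g_L\in(0,g_F).$$
Let $\mathcal Z$ be the set of zeros of $F$ other than $g_F$. It has at most three points. Solutions are understood in the weak sense of Definition 2.1.

**Theorem 1.1 (Main result).** *Assume $(S,g_0)\ne(\ell,g_c)$. There are $\delta_0,\lambda,C>0$, depending only on the fixed parameters, such that the following holds for slow synapses.*

1. *Every probability density $p_0$ with $\|p_0\|<\infty$ launches a global solution. Every solution either converges in $\|\cdot\|$ to a steady state, or runs away, meaning that $m(t)\to\infty$. In the first case $\int_t^{t+1}|N-N_\infty|\to0$, where $N_\infty$ is the rate of the limit. Runaway requires $S>\ell$, or $S=\ell$ and $g_0>g_c$. If $S>\ell$, a runaway solution satisfies $m(t)=Ae^{(S/\ell-1)t}+O(1)$ with $A>0$.*

2. *If $\bar g\in\mathcal Z$ and $F'(\bar g)\ne0$, exactly one steady state $p_{\bar g}$ has mean conductance within $\delta_0$ of $\bar g$. Its mean conductance and firing rate tend to $\bar g$ and $f(\bar g)$ in the limit (1.4). If $F'\neq0$ on all of $\mathcal Z$, there are no other steady states, and the convergence in part 1 has rate $O(e^{-\lambda t})$.*

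3. *If $F'(\bar g)>0$, then $p_{\bar g}$ is unstable in the sense of Lyapunov. If $F'(\bar g)<0$, every solution with $\int|g-\bar g|\,p_0\le\delta_0$ satisfies*
$$\|p(t)-p_{\bar g}\|\le\varepsilon^{-C}e^{-\lambda t}\|p_0-p_{\bar g}\|,\qquad t\ge0.$$

4. *Let $g_0\ne g_F$, and let $\bar m$ solve (1.5) and converge to a zero at which $F'<0$. If $\int|g-\bar m(0)|\,p_0\to0$ in the limit (1.4), then*
$$\sup_{t\ge0}\Big(\int|g-\bar m(t)|\,p(t)+\Big|\int_t^{t+1}\big(N-f(\bar m)\big)ds\Big|\Big)\to0 .$$

In particular, there are no nonconstant periodic solutions. Nothing is assumed about the initial voltages, which may be arbitrarily close to synchrony.

Call $p_{\bar g}$ *quiescent* if $\bar g<g_F$ and *active* otherwise. For $g_0<g_F$ put $S_*=\inf_{g>g_F}(g-g_0)/f(g)$.

**Corollary 1.2 (Phase diagram).** *We have $0<S_*\le\ell$, and $S_*<\ell$ exactly when $g_0>g_c$. For slow synapses the dynamics is as follows, and all convergence is exponential.*

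| Input | Coupling | Steady states | Solutions |
|---|---|---|---|
| $g_0\ge g_F$ | $S<\ell$ | one, active and stable | all converge |
| $g_0\ge g_F$ | $S\ge\ell$ | none | all run away |
| $g_0<g_F$ | $S<S_*$ | one, quiescent and stable | all converge |
| $g_0<g_F$ | $S_*<S<\ell$ | three: stable quiescent, unstable active, stable active | all converge |
| $g_0<g_F$ | $S>\ell$ | two: stable quiescent, unstable active | converge or run away |

The proof starts from the process of [8]. Small differences in conductance shear the voltages apart, so the voltages mix on the short time scale
$$\tau=(\varepsilon^2/\eta)^{1/3},\qquad \varepsilon\ll\tau\ll1.$$
This is the mechanism of enhanced dissipation in shear flows [2], for which a pathwise approach was given in [13]. We prove the mixing in total variation, for inputs that are only integrable in time. We then compare the solution with a linear steady state whose mean and variance evolve. Equations for these two quantities appear in [6], and reductions near a family of steady states are used for other mean-field models in [18]. The key point is that our error is bounded by $\tau$ times the *speed* of the mean and variance. It therefore cannot sustain an oscillation, however small.

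Section 2 gives the probabilistic formulation, and Section 3 derives (1.5). Section 4 proves the mixing estimates. Section 5 studies the linear steady states, and Section 6 proves Theorem 1.1. Section 7 discusses what remains open. Appendix A contains the regularity estimate.

Throughout, $c,C>0$ depend only on the fixed parameters, and $\asymp$ means comparability up to such constants. The symbol $o(1)$ refers to (1.4) and is uniform in the solution. A quantity is *negligible* if it is $O(\varepsilon^k)$ for every $k$. By (1.4), $e^{-c/\eta}$ is negligible and $\eta\ge\varepsilon^2$.

## 2 Probabilistic formulation: the nonlinear problem

### 2.1 The phase and the associated process

We replace $v$ by the phase $\theta=-\log(1-v/V_E)\in[0,\ell)$. The voltage equation becomes $\varepsilon\theta'=g-h(\theta)$, where
$$h(\theta)=g_L(e^\theta-1),\qquad h(0)=0,\quad h(\ell-)=g_F,\quad g_L\le h'\le\Lambda:=g_L+g_F .$$
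The mean of $h$ is $g_c$. We view $[0,\ell)$ as a circle and extend $h$ periodically. The state space is $\mathcal X=[0,\ell)\times[0,\infty)$, and we keep the letter $p$ for the density in these variables.

An *input* is a pair of locally integrable functions $b\ge0$, $a\ge\eta$. Its generator is
$$\mathcal L_{b,a}\phi=\varepsilon^{-1}(g-h)\partial_\theta\phi+(b-g)\partial_g\phi+a\partial_{gg}\phi .$$
Equations involving $\mathcal L^*$ are tested against $\phi\in C_b^2([0,\ell]\times[0,\infty))$ with $\phi(0,g)=\phi(\ell,g)$ and $\partial_g\phi(\theta,0)=0$.

**Definition 2.1.** A solution of (1.1)–(1.3) consists of a locally integrable $N\ge0$ and a narrowly continuous family of probability densities $p(t)$, with $\|p(t)\|$ locally bounded. With $b=g_0+SN$ and $a=\eta(1+\kappa N)$, they must satisfy, weakly in time,
$$\partial_tp=\mathcal L_{b,a}^*p,\qquad \ell N=\int(g-h)p-\varepsilon\frac d{dt}\int\theta p.\tag{2.1}$$

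The second identity comes from multiplying the equation by $\theta$. It identifies $N$ as the boundary flux without using traces.

For a given input, consider
$$\varepsilon\Theta_t'=G_t-h(\Theta_t),\qquad dG_t=(b-G_t)\,dt+\sqrt{2a}\,dB_t+dL_t,\tag{2.2}$$
where $L$ reflects $G$ at zero and $\theta_t=\Theta_t\bmod\ell$. A *trajectory* is any locally Lipschitz $\Theta$ solving the first equation almost everywhere. The *firing trajectory* is the one constructed in [8], in which $\theta$ restarts from $0$ whenever it reaches $\ell$. Unless stated otherwise we use this one. Its number $M_{s,t}$ of spikes in $(s,t]$ satisfies
$$\ell\varepsilon M_{s,t}=\int_s^t\big(G_u-h(\theta_u)\big)du-\varepsilon(\theta_t-\theta_s)\le\int_s^tG_u\,du+\varepsilon\ell .\tag{2.3}$$
Let $U(t,s)$ be the evolution of measures under (2.2). The flux generated by a signed measure $\mu$ placed at time $s$ is the measure on $(s,\infty)$ given by
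$$\mathcal N_s\mu\,\big((t,t']\big)=\varepsilon\int\mathbb E_{s,z}M_{t,t'}\,\mu(dz).$$

For the process started at time $s$, put
$$W_t=\int_s^te^{u-s}\sqrt{2a}\,dB_u,\qquad \widehat G_t=e^{-(t-s)}\Big(G_s+\int_s^te^{u-s}b\,du+W_t\Big).$$
Skorokhod's formula, applied to $e^{t-s}G_t$, gives
$$0\le G_t-\widehat G_t=\int_s^te^{-(t-u)}dL_u\le\xi_t:=e^{-(t-s)}\max_{[s,t]}|W| .\tag{2.4}$$

Inputs of the form (1.2) satisfy $a\le C_1\eta b$. With $k=1/(C_1\eta)$, the drift of $e^{-kG}$ is $ke^{-kG}(G-b+ka)\le1$. Itô's formula then gives, for these inputs,
$$\mathbb E(L_{t'}-L_t)\le C\eta(1+t'-t).\tag{2.5}$$

**Lemma 2.2.** *Let $\Theta,\widetilde\Theta$ be trajectories for continuous paths $0\le G\le\widetilde G$. Suppose that $\widetilde\Theta_s>\Theta_s$, or that $\widetilde\Theta_s=\Theta_s$ and $\widetilde\Theta$ is a firing trajectory. Then*
$$\widetilde\Theta_t-\Theta_t\ge e^{-\Lambda(t-s)/\varepsilon}(\widetilde\Theta_s-\Theta_s)+\frac1\varepsilon\int_s^te^{-\Lambda(t-u)/\varepsilon}(\widetilde G_u-G_u)\,du.\tag{2.6}$$
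*Consequently, for fixed $G$ and $t$:*

*(a) the trajectory is unique for all but countably many initial phases;*

*(b) if $G^n\to G$ uniformly, then $\Theta^n_t\to\Theta_t$ for all but countably many initial phases;*

*(c) if $\theta_s$ is uniform, then $\theta_t$ has a density bounded by $\ell^{-1}e^{\Lambda(t-s)/\varepsilon}$.*

*Proof.* The jumps of $h$ are negative, so $h(\widetilde\Theta)-h(\Theta)\le\Lambda(\widetilde\Theta-\Theta)$ whenever $\widetilde\Theta\ge\Theta$. This gives (2.6) as long as the order persists, and shows that strict order does persist. Suppose the phases coincide at some time and $\widetilde\Theta$ is a firing trajectory. Shortly afterwards, whenever $\Theta>\widetilde\Theta$, both lie in one interval $[j\ell,(j+1)\ell)$. There $h$ is Lipschitz, so Gronwall's lemma gives $(\Theta-\widetilde\Theta)_+=0$.

The sets reached at a rational time from distinct initial phases are strictly ordered. Only countably many of them can contain two points, which proves (a). For (b), the same differential inequality traps $\Theta^n$, for large $n$, between trajectories for $G$ started slightly above and below. Hence convergence holds at each continuity point of the increasing map $\Theta_s\mapsto\Theta_t$. Finally, this map commutes with translation by $\ell$, so (2.6) gives (c). ∎

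### 2.2 From the equation to the process

Let $\mathcal M$ be the space of signed measures of finite norm that are absolutely continuous with respect to $d\theta\otimes(dg+\delta_{g=0})$.

**Proposition 2.3 (Duhamel's formula).** *Let $\mu_t\ge0$ be narrowly continuous, with locally bounded norm and $\mu_0\in\mathcal M$. Suppose $\partial_t\mu=\mathcal L^*_{b,a}\mu+\mathcal R$ with $\mathcal R\in L^1_{\rm loc}([0,\infty);\mathcal M)$. Then*
$$\mu_t=U(t,0)\mu_0+\int_0^tU(t,s)\mathcal R(s)\,ds .$$
*In particular, every solution satisfies $p(t)=U(t,0)p_0$ and $N\,dt=\mathcal N_0p_0$.*

*Proof.* We use the superposition principle [20, Theorem 2.5]. It states that a narrowly continuous probability solution of a Fokker–Planck equation on $[0,T]\times\mathbb R^d$, whose Borel coefficients are integrable against the solution, is the family of marginals of a solution of the martingale problem.

By Itô's formula, $\int_0^tU(t,s)\mathcal R_-(s)ds$ is a nonnegative solution with source $\mathcal R_-$. Adding it to $\mu_t$, we may assume $\mathcal R\ge0$. Introduce a waiting time $z$ and the measures
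$$\mu_t\otimes\delta_{z=0}+\int_t^T\mathcal R(s)\otimes\delta_{z=s-t}\,ds .$$
They have constant mass and solve the homogeneous equation with generator $-1_{z>0}\partial_z+1_{z\le0}\mathcal L_{b,a}$. Embed the circle in $\mathbb R^2$. Extend the measures evenly to $g\in\mathbb R$, with drifts $b\operatorname{sgn}g-g$ and $(|g|-h)/\varepsilon$. The extension is a solution because the even part of a smooth function is a test function.

The superposition principle yields a process that rests until time $z$ and then moves. By Tanaka's formula, the modulus of its $g$-coordinate is the reflected diffusion in (2.2), which is unique. Its phase is a trajectory. Given the birth time and the conductance path, the initial phase has a density. By Lemma 2.2(a), the phase is almost surely the firing trajectory. This proves the formula. The claim about $N$ follows by comparing (2.1) with (2.3). ∎

Existence for data with finite entropy and second moment is due to [12]. We include a short proof in our class.

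**Proposition 2.4.** *Every probability density with $\|p_0\|<\infty$ launches a global solution.*

*Proof.* For $n(t)=\int_0^tN$, let $\Gamma n(t)=\varepsilon\mathbb EM_{0,t}$, computed with the input (1.2) and initial law $p_0$. By (2.3) and (2.5), $\Gamma n(t)\le C_0(1+t)^2+\frac S\ell\int_0^tn$. So $\Gamma$ preserves a bound $n(t)\le C_2e^{C_2t}$, with constants depending on $p_0$.

Suppose first that $\theta_0$ is uniform and independent of $G$. A spike in $(t,t']$ corresponds to a multiple of $\ell$ in $(\Theta_t,\Theta_t+\varepsilon^{-1}\int_t^{t'}G]$. Lemma 2.2(c) therefore gives
$$\varepsilon\,\mathbb E[M_{t,t'}\mid G]\le\ell^{-1}e^{\Lambda t/\varepsilon}\int_t^{t'}G .$$
By domination, a bounded compactly supported density generates a locally bounded flux, uniformly in $n$. A general $p_0$ is such a density plus a remainder of small norm, whose flux on bounded time intervals is small by (2.3). Thus the functions $\Gamma n$ are locally uniformly absolutely continuous. Their closed convex hull in $C([0,\infty))$ is compact and is mapped into itself.

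To see that $\Gamma$ is continuous, realize all the martingales $W$ as time changes of one Brownian motion. If $n_j\to n$, then $G^j\to G$ locally uniformly. By Lemma 2.2, $\Theta^j_t\to\Theta_t$ almost surely and $\Theta_t$ has no atoms. Hence the counts $\lfloor\Theta_t^j/\ell\rfloor$ converge, and they are uniformly integrable by (2.3) and (2.4).

The Schauder–Tychonoff theorem gives a fixed point. The corresponding laws have densities, because $G_t$ has one and Lemma 2.2(c) applies conditionally on $G$. They solve (2.1) by Itô's formula and (2.3). ∎

## 3 From the process to the firing-rate equation

For $g>g_F$ we have $1/f(g)=\int_0^\ell(g-h)^{-1}d\theta$. By the Cauchy–Schwarz inequality,
$$f'=f^2\!\int(g-h)^{-2}>\frac1\ell,\qquad f''=2f^3\Big[\Big(\int(g-h)^{-2}\Big)^2-\int(g-h)^{-1}\!\int(g-h)^{-3}\Big]<0.\tag{3.1}$$
Put $H(g)=g-\ell f(g)$, so that $F(g)=(S/\ell-1)g+g_0-(S/\ell)H(g)$.

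**Lemma 3.1.** *We have $H(g)\to g_c$ as $g\to\infty$. For each $\gamma>0$ there is $\delta>0$ with the following property. If $g\ge0$ and $|G_s-g|\le\delta(1+g)$ on an interval of length $\Delta\ge\varepsilon/\delta$, then the mean of $h(\theta_s)$ over this interval is within $\gamma$ of $H(g)$.*

*Proof.* With constant conductance $g$, the phase advances by $\ell f(g)\Delta/\varepsilon$, up to an error $\ell$. In general, the advance is $\Delta/\varepsilon$ times the mean of $G-h(\theta)$. For $g$ in a bounded set, the claim follows from the comparison (2.6) and the continuity of $f$.

For large $g$, let $P$ be a periodic primitive of $h-g_c$. Then
$$\varepsilon\frac d{ds}P(\Theta_s)=(h-g_c)(G_s-h)=g(h-g_c)+O(1+\delta g).$$
So the mean of $h$ is $g_c+O(1/g+\delta)$. The case of constant $G$ shows that $H(g)\to g_c$, and the claim follows. ∎

**Proposition 3.2.** *For each $\gamma>0$ there is $\delta_\gamma>0$ such that the following holds. Let $p$ be a solution and $d_0=\int|g-m(0)|p_0$. If $\varepsilon$, $\eta$ and $e^{-t}d_0$ are at most $\delta_\gamma$, then*
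$$\Big|m(t')-m(t)-\int_t^{t'}F(m(s))\,ds\Big|\le\gamma(1+t'-t)\qquad\text{for all }t'\ge t .$$

*Proof.* Taking expectations in (2.2) gives $dm=(g_0-m+SN)dt+d\,\mathbb EL$. With (2.1), this becomes
$$d\Big(m+\frac{\varepsilon S}\ell\mathbb E\theta_t\Big)=\Big[\Big(\frac S\ell-1\Big)m+g_0-\frac S\ell\mathbb Eh(\theta_t)\Big]dt+d\,\mathbb EL_t .\tag{3.2}$$
Apply (2.4) with $s=0$. Since $a\le C\eta b$, the variance of $e^{-t}W_t$ is at most $C\eta m(t)$. Together with (2.5), this gives
$$\mathbb E|G_t-m(t)|\le e^{-t}d_0+C\sqrt{\eta(1+m(t))}.\tag{3.3}$$

Consider the window $[t,t+\sqrt\varepsilon]$. By (3.2), $m$ varies there by at most $C(\sqrt\varepsilon+\eta)(1+m(t))$. By (2.3), the integral of $b$ over it is at most $C\sqrt\varepsilon(1+m(t))$. Applying (2.4) on the window, we obtain
$$\mathbb E\max_{[t,t+\sqrt\varepsilon]}|G-m(t)|\le C\big(e^{-t}d_0+\sqrt\eta+\sqrt\varepsilon\big)(1+m(t)).$$
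By Markov's inequality and Lemma 3.1, the mean of $\mathbb Eh(\theta_s)-H(m(s))$ over the window tends to zero with $\delta_\gamma$. This is uniform in $m(t)$, because $H$ is continuous and has a limit at infinity. Sum over windows in (3.2) and use (2.5). ∎

**Proposition 3.3 (Trapping).** *Assume $(S,g_0)\ne(\ell,g_c)$ and fix a small $\delta>0$. If the sum in (1.4) is small enough, every solution satisfies one of the following:*

- *there is $\bar g\in\mathcal Z$ with $|m(t)-\bar g|\le\delta$ for all large $t$;*
- *$m(t)\to\infty$, and $F>0$ near infinity.*

*If $F'(\bar g)<0$, there is $\delta'\in(0,\delta/4)$, independent of $\varepsilon$ and $\eta$, such that $\int|g-\bar g|p_0\le\delta'$ implies $|m(t)-\bar g|\le\delta$ for all $t\ge0$.*

*Proof.* By (3.1), $F$ has finitely many zeros. By the assumption, it stays away from zero at infinity. Remove the $\delta/2$-neighborhoods of the zeros. On the remaining components, $|F|\ge c_\delta>0$. Apply Proposition 3.2 with $\gamma<\min(c_\delta/2,\delta/4)$, after the time at which $e^{-t}d_0\le\delta_\gamma$.

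While $m$ lies in a component where $F>0$, we have $m(t')-m(t)\ge c_\delta(t'-t)/2-\gamma$. Suppose $m$ is in this component at distance more than $\delta$ from all zeros. Then it tends to infinity or leaves through the right endpoint. In the second case it never again falls more than $\gamma$ below that endpoint. Components where $F<0$ are symmetric. This proves the alternative, with $\bar g$ some zero of $F$. If $2\delta'\le\delta_\gamma$, the argument applies from time zero and proves the last assertion.

It remains to exclude $\bar g=g_F$, which is a zero only if $g_0=g_F$. Suppose that $|m-g_F|\le\delta$ eventually, and put $d=\liminf_{t\to\infty}S\int_0^te^{-(t-s)}N\,ds\le\delta$. For large $t$, the Gaussian $e^{-t}W_t$ has variance at least $\eta/2$, and the independent increment $e^{-t}(W_{t+1}-W_t)$ has variance at most $C\eta$. So with probability at least $c$ we have $e^{-s}W_s\ge2\sqrt\eta$ throughout $[t,t+1]$. On this event $G_s\ge g_F+d+\sqrt\eta$, and (2.6) gives
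$$\int_t^{t+1}N\ge c\big(f(g_F+d+\sqrt\eta)-\varepsilon\big).$$
Now $f(g_F+\sqrt\eta)\ge c/|\log\varepsilon|\gg\varepsilon$. Hence $d\ge cf(g_F+d+\sqrt\eta)$. This forces $d>0$ and $f(g_F+d)\le Cd$, which is impossible for small $\delta$ because $f(g_F+d)\asymp1/|\log d|$. ∎

## 4 Desynchronization

Fix $\bar g\in\mathcal Z$. Put $I_k=[\bar g-kR,\bar g+kR]$, where $R\in(0,1]$ is chosen so that $I_4$ contains neither $0$ nor $g_F$. Let $K$ be a large constant, to be fixed in Section 6 in terms of the parameters. An input is *confined* if
$$\int_t^{t+\tau}(b+a/\eta)\le K\tau\ \text{ for all }t,\qquad\text{and some solution of }x'=b-x\text{ stays in }I_{1/10}.$$
For such an input, (2.4) gives
$$|G_t-\bar g|\le e^{-(t-s)}|G_s-\bar g|+R/5+2\xi_t,\qquad\mathbb P(\xi_t>r)\le Ce^{-cr^2/\eta}.\tag{4.1}$$
In particular $\|U(t,s)\mu\|\le C\|\mu\|$.

We write $\bar\mu$ for the $g$-marginal of $\mu$, and $\|\mu\|_{\rm out}$ for the norm of its restriction to $\{g\notin I_1\}$.

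**Proposition 4.1.** *There is $\beta\in(0,1)$ such that, for slow synapses, every confined input and every $u\ge0$,*
$$\|U(s+u,s)\mu\|\le C\varepsilon^{-1}e^{-2\beta u}\|\mu\|\qquad\text{if }\mu(\mathcal X)=0,\tag{4.2}$$
$$\|U(s+u,s)\mu\|\le Ce^{-2\beta u/\tau}\|\mu\|+Ce^{-2\beta u}\big(\varepsilon\|\mu\|+\|\mu\|_{\rm out}\big)\qquad\text{if }\bar\mu=0.\tag{4.3}$$

### 4.1 Minorization on the short time scale

We isolate one Gaussian coordinate of the noise. Take a window $[s,s+\Delta]$ with $\Delta\le1$ and $\int_s^{s+\Delta}a\le C\eta\Delta$. Let $V'=2e^{2(t-s)}a$ be the variance rate of $W$. Then $\int1/V'\asymp\Delta/\eta$, by $a\ge\eta$ and the Cauchy–Schwarz inequality. Let $k$ be the positive multiple of $\min(t-s,s+\Delta-t)$ with $\int (k')^2/V'=1$. Its slope is comparable to $\sqrt{\eta/\Delta}$.

The variable $Y=\int(k'/V')\,dW$ is standard normal and independent of $W^\perp=W-Yk$. Given $G_s$ and $W^\perp$, the path $\widehat G$ equals $G^Y$, where
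$$G^y_t=G_t^0+y\,e^{-(t-s)}k(t).\tag{4.4}$$
The endpoint $G^y_{s+\Delta}$ does not depend on $y$.

**Lemma 4.2.** *There is $c_0>0$ with the following property. For a confined input, two processes started at time $s$ from $(\theta_1,g)$ and $(\theta_2,g)$, with $g\in I_2$, can be coupled so that at time $s+\tau$ their conductances agree, and their phases agree with probability at least $c_0$.*

*Proof.* Take $\Delta=\tau$. The slope of $k$ is then comparable to $\varepsilon/\tau^2$. Let $Y_0$ be a constant chosen below.

*Step 1: a good event.* Divide the window into intervals $J_i$ of length between $\varepsilon$ and $2\varepsilon$. By the Doob and Cauchy–Schwarz inequalities,
$$\mathbb E\sum_i\operatorname{osc}_{J_i}W\le C\sqrt{\tau/\varepsilon}\,\sqrt{\eta\tau}=C\sqrt{\varepsilon/\tau}=o(1).$$
The total variation of $k$ is $O(\varepsilon/\tau)$, and that of the deterministic part of $\widehat G$ is $O(\tau)$. Hence, on an event for $W^\perp$ of probability at least $1/2$,
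$$\sum_i\operatorname{osc}_{J_i}G^y=o(1)\qquad\text{for all }|y|\le Y_0.\tag{4.5}$$
These paths stay in $I_3$, so they are not reflected. Fix $W^\perp$ in this event, and let $\Theta_j(y)$ be the phase at time $s+\tau$ starting from $\theta_j$.

*Step 2: dependence on $y$.* All spikes are transversal. So $\Theta_j$ is Lipschitz, and almost everywhere
$$\Theta_j'(y)=\frac1\varepsilon\int_s^{s+\tau}Z(u)e^{-(u-s)}k(u)\,du,\qquad Z(u)=\exp\Big(-\frac1\varepsilon\int_u^{s+\tau}h'(\theta_t)dt\Big)\prod_{T}\frac{G^y_T}{G^y_T-g_F}.$$
The product runs over the spike times in $(u,s+\tau)$. Each factor is the ratio of the velocities after and before the spike.

Let $\bar g>g_F$. Choose a value $g_i$ of $G^y$ on $J_i$ and put $o_i=\operatorname{osc}_{J_i}G^y$. Between spikes,
$$\frac d{dt}\log\big(g_i-h(\theta_t)\big)=-\varepsilon^{-1}h'(\theta_t)\big(1+O(o_i)\big).$$
At each of the $O(1)$ spikes in $J_i$, this logarithm jumps by $\log\big(G_T^y/(G^y_T-g_F)\big)+O(o_i)$. Replacing $g_i$ by $g_{i+1}$ changes it by $O(o_i+o_{i+1})$. By (4.5), $\log Z(u)$ is a difference of two bounded logarithms, up to $o(1)$. Thus $Z\asymp1$ and $\Theta_j'\asymp1$. Also $|\Theta_1(0)-\Theta_2(0)|\le\ell$.

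Let $\bar g<g_F$. There are no spikes, and $g_L\le h'\le\Lambda$ gives $\Theta'_j\asymp(\varepsilon/\tau)^2$. Also $|\Theta_1(0)-\Theta_2(0)|\le\ell e^{-g_L\tau/\varepsilon}\le C(\varepsilon/\tau)^2$.

*Step 3: overlap.* In both cases there is $D>0$ such that
$$c_1D\le\Theta_j'\le C_1D,\qquad|\Theta_1(0)-\Theta_2(0)|\le C_1D,$$
with $c_1,C_1$ independent of $Y_0$. Take $Y_0=2C_1/c_1$. Both images of $[-Y_0,Y_0]$ contain the interval of radius $C_1D$ about $\Theta_1(0)$. On it, both conditional densities are at least $(2\pi)^{-1/2}e^{-Y_0^2/2}/(C_1D)$.

The final conductance does not depend on $y$ or $j$. Integrating over $W^\perp$, the two laws on $\mathcal X$ therefore have a common part of mass $c_0>0$. The remaining parts have equal $g$-marginals, so they can be coupled with equal conductances. ∎

### 4.2 Iterating the coupling: proof of Proposition 4.1

Let $d(u)=\|U(s+u,s)(\delta_z-\delta_{z'})\|$, where $z,z'$ have conductances $g,g'$.

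*Step 1: $g=g'$.* We use a weighted contraction as in [14]. At each time $s+n$, apply Lemma 4.2 if the common conductance is in $I_2$ and the phases differ. At all other times use the same noise for both copies. By (4.1),
$$\mathbb E|G_{s+1}-\bar g|\le e^{-1}|g-\bar g|+R/4 .$$
Put $\omega(g)=1+2c_0|g-\bar g|/R$, and consider $\mathbb E[\omega(G_{s+1});\text{ phases differ}]$. For $g\in I_2$ it is at most $1-c_0/2+e^{-1}(\omega(g)-1)$. For $g\notin I_2$ it is at most $1+(\omega(g)-1)/2$, and $\omega(g)\ge1+4c_0$. In both cases it is at most $(1-c)\omega(g)$. Iterating,
$$d(u)\le C(1+g)e^{-cu}.\tag{4.6}$$

*Step 2: $g=g'\in I_1$.* Now attempt the coupling at each time $s+n\tau$. By (4.1), the probability $P_n$ that the phases still differ satisfies $P_{n+1}\le(1-c_0)P_n+Ce^{-c/\eta}$. By the Cauchy–Schwarz inequality, $d(u)\le C(e^{-cu/\tau}+e^{-c/\eta})$. Combining this with (4.6) and decreasing $c$,
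$$d(u)\le Ce^{-cu/\tau}+C\varepsilon e^{-cu}.\tag{4.7}$$
A measure with $\bar\mu=0$ is a superposition of differences $\delta_z-\delta_{z'}$ with $g=g'$. So (4.6) and (4.7) prove (4.3).

*Step 3: $g<g'$.* Drive the conductances by opposite Brownian motions until they meet, and by the same one afterwards. Before they meet, only the lower one is reflected, so $e^{t-s}(G'_t-G_t)\le g'-g-2W_t$. For $u\ge2$, the probability that they have not met by time $s+u/2$ is therefore at most $C(g'-g)\eta^{-1/2}e^{-u/2}$.

On that event use (4.1) and the Cauchy–Schwarz inequality. On its complement apply (4.6) from time $s+u/2$. This gives $d(u)\le C\varepsilon^{-1}(1+g+g')e^{-cu}$, and (4.2) follows. ∎

### 4.3 Consequence for the flux

For $\mu$ of total mass zero, define
$$[\![\mu]\!]=\sup\int_s^\infty e^{\beta(t-s)}|\mathcal N_s\mu|(dt),$$
where the supremum is over confined inputs and starting times.

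**Corollary 4.3.** *We have*
$$[\![\mu]\!]\le C\big(\tau\|\mu\|+\|\mu\|_{\rm out}+\varepsilon^{-1}\|\bar\mu\|\big).\tag{4.8}$$
*If $\bar g<g_F$, $\|\mu\|\le\varepsilon^{-C}$ and $\|\mu\|_{\rm out}$ is negligible, then $[\![\mu]\!]$ is negligible.*

*Proof.* By the Markov property and (2.3), $|\mathcal N_s\mu|((t,t+\tau])\le C\tau\|U(t,s)\mu\|$. Apply (4.2) to $\ell^{-1}d\theta\otimes\bar\mu$ and (4.3) to the rest of $\mu$. Summing over $t=s+n\tau$ gives (4.8).

For the second claim, write $\mu$ as a measure of mass zero supported in $\{g\in I_1\}$, plus one of negligible norm. A spike requires $G\ge g_F$. By (4.1), the flux of the first part on $[t,t+1]$ is at most $\varepsilon^{-C}e^{-c/\eta}$. By (4.2), it is also at most $\varepsilon^{-C}e^{-2\beta(t-s)}$. Interpolate and sum. ∎

## 5 The family of linear steady states

Let $x\in I_{1/10}$ and $\alpha\in[1,K/2]$. For large $K$, the constant input $(b,a)=(x,\eta\alpha)$ is confined. By (4.2), or by [8], it has a unique invariant law $\pi=\pi_{x,\alpha}$. This law has a density, being a limit in norm of densities. Its $g$-marginal and firing rate are
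$$q(g)=\text{const}\cdot e^{-(g-x)^2/(2\eta\alpha)}\quad(g\ge0),\qquad\Phi(x,\alpha)=\frac1\ell\int(g-h)\,d\pi\ge0 .$$
For $g>g_F$, let $\rho(\theta,g)=f(g)/(g-h(\theta))$ be the invariant phase density at constant conductance.

**Lemma 5.1.** *The following bounds hold uniformly in $x$ and $\alpha$.*

*(a) The integral of $(1+g)(|\partial_g\pi|+|\partial_{gg}\pi|)$ over $\mathcal X$ is at most $\varepsilon^{-C}$. Its integral over $\{g\notin I_{1/2}\}$ is negligible.*

*(b) If $\bar g>g_F$, then in $L^1([0,\ell)\times I_1)$,*
$$\pi-q\rho=O(\varepsilon),\qquad\partial_g(\pi-q\rho)=O(1),\qquad\eta\,\partial_{gg}\pi=O(1).$$

The proof is in Appendix A. By part (a), the measures
$$D_1\pi=-\partial_g\pi-\pi(\cdot,0)\,\delta_{g=0},\qquad D_2\pi=\partial_{gg}\pi+\partial_g\pi(\cdot,0)\,\delta_{g=0}$$
belong to $\mathcal M$, have norm at most $\varepsilon^{-C}$, and are negligible outside $\{g\in I_{1/2}\}$. Their $\theta$-marginals vanish, and $\int\phi\,dD_j\pi=\int\partial_g^j\phi\,d\pi$ for test functions. Hence
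$$\mathcal L^*_{b,a}\pi_{x,\alpha}=(b-x)D_1\pi+(a-\eta\alpha)D_2\pi.\tag{5.1}$$

**Proposition 5.2.** *The map $(x,\alpha)\mapsto\pi_{x,\alpha}$ is Lipschitz in $\|\cdot\|$ with constant $\varepsilon^{-C}$, and it is weakly differentiable with derivatives in $\mathcal M$. The measures*
$$\mathcal R_1=\partial_x\pi-D_1\pi,\qquad\mathcal R_2=\partial_\alpha\pi-\tfrac\eta2D_2\pi$$
*satisfy $[\![\mathcal R_1]\!]+[\![\mathcal R_2]\!]\le C\tau$. Moreover,*
$$\Phi=f(x)+o(1),\qquad\partial_x\Phi=f'(x)+o(1),\qquad\partial_\alpha\Phi=o(1).\tag{5.2}$$

*Proof.* *Step 1: differentiability.* Let $\widetilde U$ be the semigroup and $\tilde\pi$ the invariant law for parameters $(\tilde x,\tilde\alpha)$. Apply Proposition 2.3 to the constant family $\pi$, use (5.1), and let the time tend to infinity. This gives
$$\tilde\pi-\pi=\int_0^\infty\widetilde U(u)\big[(\tilde x-x)D_1\pi+\eta(\tilde\alpha-\alpha)D_2\pi\big]du .$$
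The Lipschitz bound follows from (4.2).

Let $\phi$ be continuous off $\{\theta=0\}$, with $|\phi|\le C(1+g)$. By Lemma 2.2, $\int\phi\,d\widetilde U(u)\mu\to\int\phi\,dU(u)\mu$ for $\mu\in\mathcal M$ as the parameters converge. By dominated convergence, $\int\phi\,d\pi$ is differentiable in $(x,\alpha)$, with
$$\partial_x\pi=\int_0^\infty U(u)D_1\pi\,du,\qquad\partial_\alpha\pi=\eta\int_0^\infty U(u)D_2\pi\,du.\tag{5.3}$$

*Step 2: the case $\bar g<g_F$.* By (4.1) and Lemma 5.1(a), $\|U(u)D_j\pi\|_{\rm out}$ is negligible, uniformly in $u$. It is also at most $\varepsilon^{-C}e^{-2\beta u}$. So $\|\mathcal R_j\|_{\rm out}$ is negligible. By Corollary 4.3, $[\![\mathcal R_j]\!]$ and $[\![D_j\pi]\!]$ are negligible.

Since $\int\theta\,dD_j\pi=0$, (2.3) and (5.3) identify $\partial_x\Phi$ and $\partial_\alpha\Phi$ with the total masses of $\mathcal N_0D_1\pi$ and $\eta\,\mathcal N_0D_2\pi$. These are negligible, and so is $\Phi$ by (4.1). As $f=0$ on $I_1$, this proves (5.2).

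*Step 3: the case $\bar g>g_F$.* Let $\chi(g)\in[0,1]$ be a smooth cutoff equal to $1$ on $I_2$ and supported in $I_3$. Let $\rho_0$ be a smooth probability density with compact support in $(0,\ell)$. Put
$$\tilde\rho=\chi\rho+(1-\chi)\rho_0,\qquad\nu_1=\tilde\rho\,\partial_xq,\qquad\nu_2=\tilde\rho\,\partial_\alpha q .$$
The function $(g-h)\tilde\rho$ is smooth on the circle, so $\mathcal L^*\nu_j\in\mathcal M$. Each $\nu_j$ has mass zero, and is a difference of two nonnegative functions of the form $\tilde\rho\,r(g)$ with $r$ smooth and rapidly decreasing. Proposition 2.3 and (4.2) give $\nu_j=-\int_0^\infty U(u)\mathcal L^*\nu_j\,du$. Therefore
$$\partial_x\pi-\nu_1=\int_0^\infty U(u)\Sigma_1\,du,\qquad\partial_\alpha\pi-\nu_2=\int_0^\infty U(u)\Sigma_2\,du,$$
where $\Sigma_1=D_1\pi+\mathcal L^*\nu_1$ and $\Sigma_2=\eta D_2\pi+\mathcal L^*\nu_2$.

For test functions $\phi(g)$, differentiate the identity $\int(\mathcal L\phi)q=0$ in $x$ and $\alpha$. This shows that $\bar\Sigma_j=0$. Also $\|\Sigma_j\|_{\rm out}$ is negligible. On $I_1$ the transport term annihilates $\rho$. With $\mathcal A^*r=\partial_g((g-x)r)+a\,\partial_{gg}r$, we have there
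$$\mathcal L^*(\rho r)=\rho\,\mathcal A^*r+\big((g-x)r+2a\,\partial_gr\big)\partial_g\rho+ar\,\partial_{gg}\rho .$$
For $r=\partial_xq$ and $r=\partial_\alpha q$, the last two terms are $O(1)$ in $L^1$. Moreover $\mathcal A^*\partial_xq=\partial_gq$ and $\mathcal A^*\partial_\alpha q=-\eta\,\partial_{gg}q=O(1)$. The only large term is $\rho\,\partial_gq$. It cancels against $D_1\pi=-\rho\,\partial_gq+O(1)$, by Lemma 5.1(b). Thus $\|\Sigma_j\|\le C$, and (4.3) gives
$$\|\partial_x\pi-\nu_1\|+\|\partial_\alpha\pi-\nu_2\|\le C\tau.\tag{5.4}$$

The functions $\partial_xq+\partial_gq$ and $\partial_\alpha q-\frac\eta2\partial_{gg}q$ vanish for a Gaussian on the whole line, so here they are negligible. Hence $\|\bar{\mathcal R}_j\|$ is negligible. By (5.4) and Lemma 5.1, $\|\mathcal R_j\|\le C$ and $\|\mathcal R_j\|_{\rm out}\le C\tau$. Now (4.8) gives $[\![\mathcal R_j]\!]\le C\tau$.

Finally, $\int(g-h)\rho\,d\theta=\ell f$. So Lemma 5.1(b) and (5.4) give
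$$\Phi=\int\chi fq+O(\varepsilon),\qquad\partial_x\Phi=\int(\chi f)'q+O(\tau),\qquad\partial_\alpha\Phi=\frac\eta2\int(\chi f)''q+O(\tau).$$
This proves (5.2). ∎

## 6 Global convergence

### 6.1 Reduction to a scalar equation

Fix $\bar g\in\mathcal Z$ and $\delta\le R/20$. Consider a solution with $|m(t)-\bar g|\le\delta$ for all $t\ge0$. Define a moving mean $x$ and variance $\eta\alpha$ by
$$x'=g_0+SN-x,\qquad\alpha'=2(1+\kappa N-\alpha),\tag{6.1}$$
with any initial values such that $|x(0)-m(0)|\le\delta/2$ and $\alpha(0)\in[1,K/4]$.

Since $d(x-m)=-(x-m)dt-d\,\mathbb EL$, (2.5) gives $|x-\bar g|\le2\delta$. By (2.3), $\int_t^{t+\tau}N\le C\tau$, with $C$ independent of $K$. Also $\Phi\le(\bar g+1)/\ell$ for slow synapses. We now fix $K$ so large that the input of the solution is confined, $\alpha(t)\in[1,K/2]$, and $1+\kappa\Phi\le K/4$. Neither $K$ nor $\beta$ depends on $\delta$.

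By (5.2), the equation $\alpha=1+\kappa\Phi(x,\alpha)$ has a unique solution $\alpha_*(x)$, which has a bounded derivative. Put
$$F_\varepsilon(x)=-x+g_0+S\Phi(x,\alpha_*(x)).$$
Then $F_\varepsilon=F+o(1)$ and $F_\varepsilon'=F'+o(1)$ on $I_{1/10}$. If $F_\varepsilon(x)=0$, then $\pi_{x,\alpha_*(x)}$ is a steady state of the nonlinear problem. Along the solution, set
$$\pi(t)=\pi_{x(t),\alpha(t)},\qquad u=F_\varepsilon(x),\qquad z=\alpha-\alpha_*(x),\qquad E=x'-u,$$
and let $B_0=\varepsilon^{-1}\|p(0)-\pi(0)\|+|z(0)|$.

**Proposition 6.1.** *Let $\psi\ge0$ satisfy $\psi(0)\le1$ and $\psi(t)\le e^{\beta(t-s)}\psi(s)$ for $t\ge s\ge0$. Then*
$$\int\psi|E|\le CB_0+o(1)\int\psi|u|,\tag{6.2}$$
$$\int\psi\big(|x'|+|\alpha'|+|z|+|N-\Phi(x,\alpha)|\big)\le CB_0+C\int\psi|u|.\tag{6.3}$$
*Moreover,*
$$\|p(t)-\pi(t)\|\le\varepsilon^{-C}\Big(e^{-2\beta t}B_0+\int_0^te^{-2\beta(t-s)}(|x'|+|\alpha'|)\,ds\Big).\tag{6.4}$$

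*Proof.* By (6.1), $b-x=x'$ and $a-\eta\alpha=\eta\alpha'/2$. So (5.1) gives
$$\partial_t\pi(t)=\mathcal L^*_{b,a}\pi(t)+\mathcal R(t),\qquad\mathcal R=x'\mathcal R_1+\alpha'\mathcal R_2 .$$
By Proposition 2.3,
$$p(t)-\pi(t)=U(t,0)\big(p(0)-\pi(0)\big)-\int_0^tU(t,s)\mathcal R(s)\,ds .$$
With (4.2), this proves (6.4).

The measures $D_j\pi$ have zero $\theta$-marginal, so $\frac d{dt}\int\theta\,d\pi(t)=\int\theta\,d\mathcal R(t)$. Applying (2.3) to each term of Duhamel's formula, we obtain
$$\big(N-\Phi(x,\alpha)\big)dt=\mathcal N_0\big(p(0)-\pi(0)\big)-\int_0^\infty\mathcal N_s\mathcal R(s)\,ds .$$
We may assume that $\psi$ has compact support, so all integrals below are finite. Corollary 4.3 and Proposition 5.2 give
$$\int\psi\,|N-\Phi(x,\alpha)|\le CB_0+C\tau\int\psi\,(|x'|+|\alpha'|).\tag{6.5}$$

By definition, $E=S\big(N-\Phi(x,\alpha_*(x))\big)$. Hence
$$|E|\le S|N-\Phi(x,\alpha)|+o(1)|z|,\qquad\alpha'=-2z+2\kappa E/S,\qquad z'=-2z+O(|u|+|E|).$$
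Integrating the last equation and using $\beta<1$, we get
$$\int\psi\,(|z|+|\alpha'|+|x'|)\le CB_0+C\int\psi\,(|u|+|E|).$$
Together with (6.5), this yields $\int\psi|E|\le CB_0+o(1)\int\psi(|u|+|E|)$. Absorbing the last term proves (6.2), and (6.3) follows. ∎

### 6.2 Long time behavior: proof of Theorem 1.1

Choose $\delta$ and $\lambda\le\beta$ so small that, on each interval $[\bar g-2\delta,\bar g+2\delta]$ with $\bar g\in\mathcal Z$, and for slow synapses,
$$F_\varepsilon'\le-2\lambda,\qquad F_\varepsilon'\ge-\beta/2,\qquad\text{or}\qquad F_\varepsilon'\ge2\lambda,$$
according as $F'(\bar g)$ is negative, zero or positive. Let $\delta_0$ be at most $\delta$ and at most each number $\delta'$ in Proposition 3.3.

Existence is Proposition 2.4. By Proposition 3.3, runaway requires $F>0$ near infinity, that is, $S>\ell$, or $S=\ell$ and $g_0>g_c$. For $S>\ell$, variation of constants in (3.2), with (2.5), gives $m=Ae^{(S/\ell-1)t}+O(1)$. Here $A>0$ if $m\to\infty$.

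Any solution that does not run away falls under Section 6.1 after a shift in time. It satisfies
$$u'=F_\varepsilon'(x)(u+E)\quad\text{almost everywhere}.\tag{6.6}$$

*Step 1: integrability of $u$ suffices.* Suppose $\int_0^\infty|u|<\infty$. By (6.3) with $\psi=1$, both $x$ and $\alpha$ converge. Then $u$ and $z$ converge, and their limits vanish because they are integrable. So $\pi(t)$ tends to a nonlinear steady state $p_\infty=\pi_{x_\infty,\alpha_*(x_\infty)}$. By (6.4), $p(t)\to p_\infty$. By (6.3), $\int_t^{t+1}|N-N_\infty|\to0$.

Suppose further that
$$\int_0^\infty e^{\lambda t}|u|\,dt\le C\big(B_0+|u(0)|\big).\tag{6.7}$$
Then (6.3), (6.4) and the Lipschitz bound in Proposition 5.2 give
$$\|p(t)-p_\infty\|\le\varepsilon^{-C}e^{-\lambda t}\big(B_0+|u(0)|\big).\tag{6.8}$$

*Step 2: $F'(\bar g)<0$.* By (6.6), $|u|'\le-2\lambda|u|+C|E|$. With $\psi=e^{\lambda t}1_{[0,T]}$, this gives $\lambda\int\psi|u|\le|u(0)|+C\int\psi|E|$. Use (6.2), absorb the small term, and let $T\to\infty$. This proves (6.7).

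*Step 3: $F'(\bar g)\ge0$.* Suppose first that $u$ has no zero after some time $T_0$. Since $x$ is bounded,
$$\int_{T_0}^T|u|=\Big|\int_{T_0}^T(x'-E)\Big|\le C+CB_0+o(1)\int_0^T|u| .$$
So $u$ is integrable.

Otherwise, $u(T)=0$ for arbitrarily large $T$. By (6.6), $(e^{\beta t}|u|)'\ge\frac\beta2e^{\beta t}|u|-Ce^{\beta t}|E|$. Integrating up to such a $T$ and using (6.2),
$$\frac\beta2\int_0^Te^{\beta t}|u|\le CB_0+o(1)\int_0^Te^{\beta t}|u| .$$
Again $u$ is integrable. This completes part 1.

*Step 4: $F'(\bar g)>0$.* Now $|u|'\ge2\lambda|u|-C|E|$. By Steps 1 and 3, $u$ is integrable and tends to zero. For the nondecreasing weight $\psi=\min(e^{\lambda t},n)$, it follows that $2\lambda\int\psi|u|\le C\int\psi|E|$. Use (6.2) and let $n\to\infty$. We obtain the stronger form of (6.7),
$$\int_0^\infty e^{\lambda t}|u|\,dt\le CB_0.\tag{6.9}$$

*Step 5: steady states and stability.* A steady state is a solution equal to its own limit. By the above, it has the form $\pi_{x,\alpha_*(x)}$, with $F_\varepsilon(x)=0$ and $|x-\bar g|\le2\delta$ for some $\bar g\in\mathcal Z$. If $F'(\bar g)\ne0$, there is exactly one such zero $x_*$, and $x_*\to\bar g$. With (5.2) and (6.8), this proves part 2.

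Let $F'(\bar g)<0$ and $\int|g-\bar g|p_0\le\delta_0$. By Proposition 3.3, no shift in time is needed. Choose $x(0)=x_*$ and $\alpha(0)=\alpha_*(x_*)$. Then $u(0)=z(0)=0$, and (6.8) is the estimate in part 3.

Let $F'(\bar g)>0$. Take $p_0=\pi_{x_0,\alpha_*(x_0)}$ with $x_0\ne x_*$. These data tend to $p_{\bar g}$ as $x_0\to x_*$. Suppose a solution from $p_0$ kept $|m-\bar g|\le\delta$ forever. Choosing $\pi(0)=p_0$ gives $B_0=0$, so $u\equiv0$ by (6.9). This contradicts $F_\varepsilon(x_0)\ne0$. Hence $p_{\bar g}$ is unstable.

*Step 6: the firing-rate limit.* Under the assumptions of part 4, Proposition 3.2 applies from time zero with $\gamma\to0$. By (3.2), $m$ is locally bounded. It therefore has locally uniform subsequential limits, and they solve (1.5). That equation has unique solutions, because $F$ is locally Lipschitz except at $g_F$, where it is continuous and nonzero. Hence $m\to\bar m$ locally uniformly.

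By (3.3), the last assertion of Proposition 3.3 applies from a large fixed time, with $\delta$ arbitrarily small. So the convergence is uniform on $[0,\infty)$. Part 4 now follows from (3.3) and
$$S\int_t^{t+1}N=m(t+1)-m(t)+\int_t^{t+1}(m-g_0)+O(\eta).\qquad∎$$

*Proof of Corollary 1.2.* By (3.1) and Lemma 3.1, $H$ decreases strictly from $g_F$ to $g_c$ on $(g_F,\infty)$. For $g_0<g_F$, the positive ratio $(g-g_0)/f(g)$ tends to $+\infty$ at $g_F$ and to $\ell$ at infinity. It is below $\ell$ exactly where $H(g)<g_0$. This proves the claims about $S_*$.

On $[0,g_F]$ we have $F=g_0-g$, which gives a stable quiescent state exactly when $g_0<g_F$. On $(g_F,\infty)$, the function $F$ is strictly concave and starts from $g_0-g_F$ with infinite slope. It tends to $-\infty$ if $S<\ell$, is increasing if $S\ge\ell$, and tends to $+\infty$ if $S>\ell$. Counting its zeros gives the table. ∎

## 7 Conclusion

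For slow synapses, the steady states of the nonlinear voltage-conductance equation, their stability, and the alternative between convergence and runaway are those of the firing-rate equation (1.5). The leak, the boundary conditions and the activity-dependent noise are all retained. The probabilistic formulation of [8] thus extends to the nonlinear problem. Proposition 2.3 also shows that weak solutions in our class are laws of the process, which addresses a question raised there.

Several questions remain. We do not prove uniqueness for the nonlinear Cauchy problem; the theorem holds for every solution. We exclude the pair $(S,g_0)=(\ell,g_c)$, at which $F$ vanishes at infinity. The required size of $\sigma$ is not explicit, and it is not uniform near the boundaries of the regions in Corollary 1.2. In particular, the fluctuation-driven window $|g_0-g_F|\lesssim\sqrt\eta$ is not covered in general, and neither is noise of fixed size. Finally, when $\eta\lesssim\varepsilon^2$, the mixing time $\tau$ is no longer small and our argument does not exclude oscillations.

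## Appendix A Regularity of the steady states: proof of Lemma 5.1

Put $\varpi=\varepsilon\eta\alpha$, so that $\varepsilon^3\le\varpi\le1$. On the circle, with the no-flux condition at $g=0$, the steady state satisfies
$$\partial_\theta j=\varpi\,\partial_{gg}\pi+\varepsilon\,\partial_g\big((g-x)\pi\big),\qquad j=(g-h)\pi.\tag{A.1}$$
Tested in $g$, the flux $j$ is continuous across $\theta=0$. For $0<g<g_F$ it is nonnegative on one side and nonpositive on the other, so its trace vanishes there, as observed in [8].

We use two standard local estimates. Each concerns an integrable distributional solution $u$ on a box of unit size. Each asserts that $u$ is smooth in $X$, and that $|\partial_X^nu|\le C_n\|u\|_{L^1}$ on a smaller concentric box.

- **(P)** The parabolic equation $\partial_su=\partial_X^2(Au)+\partial_X(Bu)$, where $A\ge c$, and $A,B$ are measurable in $s$ and bounded with all their $X$-derivatives. If the coefficients are also smooth in $s$ with bounded derivatives, the estimate holds up to a lateral side with the no-flux condition. See [17].
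- **(H)** The equation $\partial_s(Au)=\partial_X^2u+\partial_X(Bu)$, where $\partial_XA=1$ and $A,B$ are bounded with all derivatives. This follows from Hörmander's subelliptic estimates [15], since $\partial_X$ and $[\partial_X,A\partial_s]=\partial_s$ span the plane.

They degenerate at the points $(0,0)$ and $(0,g_F)$. With $|\theta|$ the distance to $0$ on the circle, put
$$r(\theta,g)=\min\big\{1,\ g+|\theta|,\ |g-g_F|+|\theta|^{1/2}\big\}.$$

*Step 1: mass near the singular points.* We claim that
$$\pi\{r(\theta,g)\le r\}\le\varepsilon^{-C}r^{5/2}.\tag{A.2}$$
We may assume $r$ is small. Run the stationary process on $[0,\Delta]$ with $\Delta=\varepsilon r^{1/3}$. By a sixteenth moment bound, $\operatorname{osc}G>g_F/4$ has probability at most $C\Delta^8\le Cr^{5/2}$. Discard this event.

Suppose $|G_\Delta-g_F|\le r$ and $|\theta_\Delta|\le r^2$. Then $G$ is not reflected and $\Theta_\Delta$ is bounded by a constant. Condition on the initial point and on $W^\perp$ in (4.4). This fixes $\widehat G_\Delta$. On the set of $y$ for which $G^y>0$, (2.6) shows that $\Theta_\Delta$ increases in $y$ at rate at least $c\varepsilon^{-1}\eta^{1/2}\Delta^{3/2}$. Also, $\widehat G_\Delta$ has density at most $C\eta^{-1/2}$, because $G_0$ does. The probability of this case is therefore at most
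$$Cr\eta^{-1/2}\cdot r^2\varepsilon\eta^{-1/2}\Delta^{-3/2}\le\varepsilon^{-C}r^{5/2}.$$

Suppose instead $G_\Delta\le r$ and $|\theta_\Delta|\le r$. Then $G\le g_F/2$ throughout. There is no spike, and $\theta_\Delta\le\ell-cr^{1/3}$, so $\theta_\Delta\in[0,r]$. By (2.6), $\theta_\Delta\ge c\varepsilon^{-1}\int_0^\Delta G$. Hence $G\le g_1:=Cr^{2/3}$ for at least half of the window.

By Skorokhod's formula and $b\ge0$, the process $e^sG_s$ dominates $W_s-\min_{[0,s]}W$, which has the law of $|W_s|$. So $\mathbb P(G_s\le g_1)\le Cg_1/\sqrt{\eta s}$ from any starting point. By the Markov property, the time spent below $g_1$ has fifth moment at most $C(g_1\sqrt{\Delta/\eta})^5$. The probability of this case is at most $C(g_1/\sqrt{\eta\Delta})^5\le\varepsilon^{-C}r^{5/2}$. This proves (A.2).

*Step 2: a covering.* For dyadic $r\le1$ and an integer $n\ge1$, let
$$\Omega_{r,n}=\{r/2<r(\theta,g)\le r,\ n-1\le g<n\},\qquad w=c_*\varpi r/n,$$
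where $c_*$ is a small constant. Cut the $g$-axis into intervals of length $w$ with centers $g_i$. For each $i$, cut the circle into arcs of length between $1$ and $2$ in the metric
$$ds=\frac{\varpi\,d\theta}{w^2\,(w+|g_i-h(\theta)|)}.$$
This gives boxes $Q$. Let $Q^*$ be the threefold enlargement of $Q$ in the variables $(s,g)$, intersected with $\mathcal X$. The enlargements have bounded overlap.

Let $Q$ meet $\Omega_{r,n}$. The width of $Q^*$ in $\theta$ is at most $Cc_*wr\le Cc_*^2r^2$. So $r/4\le r(\theta,g)\le2r$ on $Q^*$. We claim that
$$\int_Q\big(|\partial_g\pi|+|\partial_{gg}\pi|\big)\le Cw^{-2}\pi(Q^*).\tag{A.3}$$
Put $X=(g-g_i)/w$. The rescaled drift $\varepsilon w(g-x)/\varpi$ is bounded.

Suppose that $|g_i-h(\theta)|\le10w$ at some point of $Q^*$, with $\theta\in[0,\ell)$. At this point $g_i\le C\theta+10w$ and $|g_i-g_F|\le C(\ell-\theta)+10w$. Since $r(\theta,g_i)\ge r/4$, we get $\theta\ge cr$, $g_i\ge cr$ and $\ell-\theta\ge cr^2$. For small $c_*$, the box $Q^*$ therefore avoids the lines $\theta=0$ and $g=0$, and $|g-h|\le Cw$ on it. After rescaling $\theta$ by $w^3/\varpi$, equation (A.1) has the form (H). This gives (A.3).

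Otherwise $|g-h|\asymp w+|g_i-h|$ on $Q^*$. In the variables $(s,X)$, with $s$ oriented along the flow, $|j|$ solves an equation of the form (P). If $Q^*$ meets $\theta=0$, then $g_i\ge cr$ and $|g_i-g_F|\ge cr$. For $g_i>g_F$ the equation holds across this line. For $g_i<g_F$ it holds on each side with zero initial value, and we extend the solution by zero backward in $s$. If $Q^*$ meets $g=0$, it avoids $\theta=0$, and we use the boundary version of (P). Since $\pi\,d\theta\asymp w^2\varpi^{-1}|j|\,ds$, we obtain (A.3) in each case.

*Step 3: proof of (a).* Summing (A.3) over the boxes and using (A.2),
$$\int_{\Omega_{r,n}}(1+g)\big(|\partial_g\pi|+|\partial_{gg}\pi|\big)\le\varepsilon^{-C}n^3r^{1/2}.$$
This is summable in $r$, and only boundedly many $n$ meet $I_{1/2}$.

For the part with $g\notin I_{1/2}$, the enlarged boxes lie in $\{g\notin I_{1/4},\,|g-n|\le2\}$. This set has mass at most $Ce^{-cn^2/\eta}$. Interpolating with (A.2) bounds this part by $\varepsilon^{-C}n^3r^{1/4}e^{-cn^2/\eta}$. The sum over $r$ and $n$ is negligible.

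*Step 4: proof of (b).* Let $\bar g>g_F$ and $g_*\in I_1$. Put $\zeta=1+|g_*-x|/\sqrt\eta$ and $w=\sqrt\eta/\zeta$. On the universal cover of the circle, use the variables
$$X=(g-g_*)/w,\qquad ds=\frac{\varpi\,d\theta}{w^2(g_*-h)}.$$
Then $j$ solves an equation of the form (P). One turn of the circle has $s$-length comparable to $\varepsilon\zeta^2$. For $|X|\le1$ we have $\int_0^\ell j\,d\theta\asymp q(g)\asymp q(g_*)$. So the integral of $j$ over a unit box is at most $C\zeta^2q(g_*)$. By (P),
$$|\partial_g^nj(\theta,g_*)|\le C\zeta^2w^{-n}q(g_*),\qquad n\le3 .$$
The same bounds hold for $\pi=j/(g-h)$. In particular $\eta\,\partial_{gg}\pi=O(1)$ in $L^1$.

Inserting these bounds in (A.1) gives $|\partial_\theta\partial_g^nj|\le C\varepsilon\eta^{-n/2}\zeta^5q$ for $n=0,1$. Finally,
$$\pi-q\rho=\frac1{g-h(\theta)}\int_0^\ell\big(j(\theta,g)-j(\theta',g)\big)\rho(\theta',g)\,d\theta'.$$
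Hence $\partial_g^n(\pi-q\rho)=O(\varepsilon\eta^{-n/2})$ in $L^1$ for $n=0,1$. Since $\eta\ge\varepsilon^2$, this proves (b). ∎
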